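\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
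\newcommand{\ha}{\hat{\alpha}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\wh}{\widehat}

\title[Caldero-Chapoton algebras in arbitrary degrees]{On Caldero-Chapoton algebras and generalized cluster algebras of arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20 (primary), 13F60 (secondary)}
\keywords{Generalized cluster algebras, quivers with loops, potentials, mutation, Caldero-Chapoton algebras, orbifold points}

\begin{document}

\begin{abstract}
Consider a generalized cluster algebra given by any skew-symmetric matrix and by exchange polynomials $1+y+\cdots+y^{d_i}$ of any degrees $d_i$. We attach to it the Jacobian algebra $\Lambda$ of a quiver with loops and a generic potential. We prove that every cluster monomial is the Caldero-Chapoton function of an $E$-rigid decorated representation of $\Lambda$, and that the Caldero-Chapoton function of every decorated representation is a Laurent polynomial in every cluster. The proof rests on a mutation of potentials and of arbitrary representations at a vertex carrying a loop. We deduce that the Caldero-Chapoton algebra equals the generalized cluster algebra for all acyclic matrices and all degrees, and for the gentle algebras of all unpunctured surfaces with at least two marked points and any number of orbifold points of order three.
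\end{abstract}

\maketitle

\section{Introduction}

The \emph{cluster algebras} of Fomin and Zelevinsky \cite{FZ} are built from a seed by exchanging one variable at a time, each exchange being governed by a binomial. Chekhov and Shapiro \cite{CS}, motivated by Teichm\"uller spaces of orbifolds, replaced the binomials by polynomials of higher degree. They showed that the resulting \emph{generalized cluster algebras} keep the Laurent phenomenon.

For ordinary skew-symmetric cluster algebras, the work of Caldero-Chapoton \cite{CC} and Derksen-Weyman-Zelevinsky \cite{DWZ1,DWZ2} expresses cluster monomials through Euler characteristics of quiver Grassmannians. The same formula makes sense for every decorated representation of an algebra $\Lambda$. The functions so obtained span the \emph{Caldero-Chapoton algebra} $\cA_\Lambda$ of Cerulli Irelli, Labardini-Fragoso and Schr\"oer. For a non-degenerate quiver with potential without loops, $\cA_\Lambda$ contains the cluster algebra and is contained in the upper cluster algebra \cite[Proposition 7.1]{CLS}.

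Let us describe what is known in the generalized case. Labardini-Fragoso and Velasco \cite{LV} proved that the generalized cluster algebra of a polygon with one orbifold point of order three is a Caldero-Chapoton algebra, using the coverings of Paquette-Schiffler \cite{PS}. For all unpunctured surfaces with orbifold points of order three, Labardini-Fragoso and Mou \cite{LM} showed that the cluster monomials are the Caldero-Chapoton functions of the $\tau$-rigid pairs of a gentle algebra. For the same algebras, Banaian and Valdivieso \cite{BV} identified the functions of string modules and of certain band modules with snake graph expansions. Beyond surfaces, Lin \cite{Lin} developed a mutation theory for quivers with potential over truncated polynomial rings and for their representations in general position. It interprets $g$-vectors and $F$-polynomials when all degrees are at most two and a locally free non-degenerate potential exists. A related development is Fei's mutation formula for the monodromy characters of arbitrary decorated representations \cite{Fei}, which concerns skew-symmetrizable cluster algebras with binomial exchange relations.

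In this paper we put no restriction on the quiver, on the degrees or on the representations. Let $C$ be a skew-symmetric integer $n\times n$ matrix and let $\bd=(d_1,\dots,d_n)$ be positive integers. Let $\cA(C,\bd)$ be the generalized cluster algebra over $\CC$ with exchange polynomials $\sum_{l=0}^{d_k}u^lv^{d_k-l}$, and let $\cU(C,\bd)$ be its upper algebra, see Section \ref{SecGCA}. These are all the generalized cluster algebras in the sense of \cite{LV}. Let $Q(C)$ be the quiver of $C$ with a loop $\eps_i$ added at each vertex, and consider a potential
\[
S=\sum_{i=1}^n\frac{\eps_i^{d_i+1}}{d_i+1}+\sum_{w}\lambda_w\,w .
\]
Here $w$ runs over the cycles, up to rotation, that are not powers of a loop. We call $S$ \emph{generic} if the $\lambda_w$ are algebraically independent over $\QQ$. Our main result, proved in Section \ref{SecMain}, is the following.

\begin{theorem}\label{ThmA}
Let $C$ and $\bd$ be arbitrary, let $S$ be generic and let $\Lambda$ be the Jacobian algebra of $(Q(C),S)$.
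\begin{enumerate}
\item[(a)] Every cluster monomial of $\cA(C,\bd)$ is the Caldero-Chapoton function of an $E$-rigid decorated representation of $\Lambda$.
\item[(b)] We have $\cA(C,\bd)\subseteq\cA_\Lambda\subseteq\cU(C,\bd)$.
\item[(c)] If some seed is acyclic, then $\cA(C,\bd)=\cA_\Lambda=\cU(C,\bd)$.
\end{enumerate}
\end{theorem}

When $C$ itself is acyclic there are no cycles $w$, and $\Lambda$ is the path algebra of $Q(C)$ modulo the relations $\eps_i^{d_i}=0$. Our method also applies to the explicit potentials of triangulations.

\begin{theorem}\label{ThmB}
Let $\tau$ be a triangulation of a connected unpunctured surface with at least two marked points and any number of orbifold points of order three. Then the Caldero-Chapoton algebra of the gentle algebra $\Lambda(\tau)$ equals the generalized cluster algebra of the surface, and also its upper algebra.
\end{theorem}

The main theorem of \cite{LV} is the case of a disk with one orbifold point. One inclusion in Theorem \ref{ThmB} also follows from \cite{LM}. The opposite one is a statement about all modules, rigid or not. We do not claim equality in Theorem \ref{ThmA}(b) in general, and we do not treat exchange polynomials with other coefficients.

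Several ideas are borrowed. The shape of our mutation, with $d_k$ composite arrows $b\eps^la$ for each path $ba$ through $k$, comes from the Kutasov-Schwimmer duality of gauge theories \cite{K,KS}. Resolvents and quadratic equations like those of Section \ref{SecLocal} are also familiar in that subject \cite{CSW}. The elimination of $2$-cycles is adapted from \cite{DWZ1}, the comparison of two quiver Grassmannians fibre by fibre from \cite{DWZ2}, and the proofs of $\cA=\cU$ from Muller \cite{M1,M2}. The main new ingredient is Proposition \ref{PropDual}. It mutates an arbitrary representation in such a way that corresponding fibres are Grassmannians of $\CC[t]/(t^{d_k})$-modules which differ only by free summands. We do not impose the relation $\eps_k^{d_k}=0$, and for $d_k\geq3$ our mutated potential contains terms of higher order.

The paper is arranged in the following way. Sections \ref{SecBack}, \ref{SecCC} and \ref{SecGCA} collect what we need about potentials, Caldero-Chapoton functions and generalized cluster algebras. Section \ref{SecLocal} contains the linear algebra at the mutation vertex. In Section \ref{SecMut} we show that mutation preserves Caldero-Chapoton functions and the $E$-invariant. In Section \ref{SecND} we show that mutation can be iterated, first for triangulations and then for generic potentials. The two theorems are proved in Section \ref{SecMain}, and Section \ref{SecEx} contains an example of degree three.

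\section{Background}\label{SecBack}

Quivers are finite and may have loops. An arrow that is not a loop is called \emph{ordinary}. Paths are composed from right to left. A \emph{potential} $S$ on $Q$ is a possibly infinite linear combination of cycles, taken up to rotation. The \emph{Jacobian algebra} $\cP(Q,S)$ is the quotient of the completed path algebra $\CC\langle\langle Q\rangle\rangle$ by the closed ideal generated by the cyclic derivatives $\partial_aS$, where $a$ runs over all arrows, loops included. \emph{Representations} are finite-dimensional and nilpotent.

Isomorphisms of algebras are understood to be continuous and to fix the vertex idempotents. By the cyclic chain rule, an automorphism $\psi$ of $\CC\langle\langle Q\rangle\rangle$ induces an isomorphism $\cP(Q,S)\cong\cP(Q,\psi(S))$, see \cite[Proposition 3.7]{DWZ1}. Adding two new opposite arrows $y,y^\dagger$ to $Q$ and the term $\pm yy^\dagger$ to $S$ does not change the Jacobian algebra.

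The next lemma is a weighted form of the splitting argument of \cite[Section 4]{DWZ1}.

\begin{lemma}\label{LemElim}
Give the arrows of a quiver positive integer weights. Let $P_0$ be a sum of terms $\pm yy^\dagger$ of weight $3$, made of ordinary arrows, in which no arrow occurs twice. Call $y$ and $y^\dagger$ partners of each other. Let $P_1$ be a potential whose terms have weight at least $4$, and let $\mathcal Y$ be a set of arrows occurring in $P_0$. There is an automorphism, moving only partners of arrows of $\mathcal Y$, that takes $P_0+P_1$ to $P_0+P_2$, where $P_2$ involves no arrow of $\mathcal Y$. Moreover:
\begin{enumerate}
\item[(a)] For a cycle of weight $\ell$ avoiding $\mathcal Y$, its coefficient in $P_2$ is its coefficient in $P_1$ plus a universal polynomial over $\QQ$ in the coefficients of $P_1$ of weight less than $\ell$. Cycles made of loops keep their coefficients.
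\item[(b)] If $P_1$ involves no partner of an arrow of $\mathcal Y$, then $P_2$ is the part of $P_1$ that avoids $\mathcal Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell=4,5,\dots$ in turn, write the terms of weight $\ell$ that involve $\mathcal Y$ as $\sum_{y\in\mathcal Y}yf_y$, using a fixed rotation of each cycle. Then substitute $y^\dagger\mapsto y^\dagger\mp f_y$. The weight of $f_y$ exceeds that of $y^\dagger$ by $\ell-3$. So this is an automorphism that cancels $\sum yf_y$ and otherwise changes only terms of weight greater than $\ell$. The composite of these automorphisms converges. Every path in $f_y$ has distinct endpoints, hence contains an ordinary arrow. Both (a) and (b) can now be read off the construction.
\end{proof}

We use two facts about finite-dimensional modules over $H=\CC[t]/(t^d)$. First, free $H$-modules are injective. Hence, by Schanuel's lemma, exact sequences $0\to K\to F_i\to X_i\to0$ with $F_1,F_2$ free give $X_1\oplus F_2\cong X_2\oplus F_1$. Second, a short exact sequence whose middle term is isomorphic to the direct sum of its end terms splits \cite{Mi}. We write $[X]$ for the class of $X$ in the split Grothendieck group. By the Krull-Schmidt theorem this class determines $X$.

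\section{$E$-invariant and Caldero-Chapoton functions}\label{SecCC}

We follow \cite{CLS}. Let $\Lambda$ be a quotient of $\CC\langle\langle Q\rangle\rangle$ with simple representations $S_1,\dots,S_n$. Let $C_Q=(c_{ij})$, where $c_{ij}$ is the number of arrows $j\to i$ minus the number of arrows $i\to j$. A \emph{decorated representation} is a pair $\cM=(M,\delta)$ with $M$ a representation and $\delta\in\mathbb N^n$. Put
\begin{gather*}
g_i(M)=\dim\Ext^1_\Lambda(S_i,M)-\dim\Hom_\Lambda(S_i,M),\qquad g_i(\cM)=g_i(M)+\delta_i,\\
E_\Lambda(\cM)=\dim\End_\Lambda(M)+\sum_i g_i(\cM)\dim M_i,\qquad
\cC_\Lambda(\cM)=\bx^{g(\cM)}\sum_{\be\in\mathbb N^n}\chi(\Gr_\be(M))\,\bx^{C_Q\be}.
\end{gather*}
Here $\Gr_\be(M)$ is the variety of subrepresentations with dimension vector $\be$. We call $\cM$ \emph{$E$-rigid} if $E_\Lambda(\cM)=0$. The \emph{Caldero-Chapoton algebra} $\cA_\Lambda$ is the $\CC$-algebra generated by all the \emph{Caldero-Chapoton functions} $\cC_\Lambda(\cM)$. These notions depend only on $C_Q$ and on the isomorphism class of $\Lambda$.

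Let $Z_i(M)$ be the vector space of representation structures on $M\oplus\CC e$, with $e$ placed at $i$, that extend $M$ and in which all arrows send $e$ into $M$. The exact sequence $0\to\Hom(S_i,M)\to M_i\to Z_i(M)\to\Ext^1(S_i,M)\to0$ gives
\begin{equation}\label{EqZ}
g_i(M)=\dim Z_i(M)-\dim M_i .
\end{equation}

\section{Generalized cluster algebras}\label{SecGCA}

Fix $\bd$. A \emph{seed} $(C,\bx)$ consists of a skew-symmetric integer matrix and a free generating set $\bx=(x_1,\dots,x_n)$ of a field of rational functions over $\CC$. Given $k$, put
\[
a_i=\max(-c_{ik},0),\quad b_i=\max(c_{ik},0),\quad u_+=\prod_ix_i^{b_i},\quad u_-=\prod_ix_i^{a_i},\quad
\theta_k=\sum_{l=0}^{d_k}u_+^lu_-^{d_k-l}.
\]
The \emph{mutation} $(C',\bx')$ of $(C,\bx)$ at $k$ is given by
\begin{equation}\label{EqMut}
x_k'=\theta_k/x_k,\qquad x_i'=x_i,\qquad c'_{ik}=-c_{ik},\qquad c'_{ij}=c_{ij}+d_k(b_ia_j-a_ib_j)\qquad(i,j\neq k).
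\end{equation}
This is the rule of \cite{CS,LV} for the skew-symmetrizable matrix $B=C\cdot\mathrm{diag}(\bd)$. The algebra $\cA(C,\bd)$ is generated over $\CC$ by the \emph{clusters} of all seeds reached by mutations. A \emph{cluster monomial} is a monomial in one cluster. The algebra $\cU(C,\bd)$ is the intersection of the Laurent polynomial rings of all clusters. The Laurent phenomenon \cite[Theorem 2.5]{CS} says that $\cA(C,\bd)\subseteq\cU(C,\bd)$.

The quiver $Q(C)$ has $\max(c_{ij},0)$ arrows $j\to i$ and one loop $\eps_i$ at each vertex. The seed is \emph{acyclic} if the ordinary arrows form no oriented cycle. On a quiver with one loop at each vertex, a potential is \emph{normalized} if its part made of loops is $\sum_i\eps_i^{d_i+1}/(d_i+1)$. It is \emph{generic} if moreover the coefficients of all cycles containing an ordinary arrow are algebraically independent over $\QQ$. There are countably many cycles, so generic potentials exist. When $d_i=1$ the loop $\eps_i$ is a redundant generator of the Jacobian algebra, and we keep it only for uniformity.

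For $F\subseteq\{1,\dots,n\}$, define $\cA_F\subseteq\cU_F$ in the same way as $\cA\subseteq\cU$, but allow only mutations outside $F$ and adjoin to $\cA_F$ the $x_i^{-1}$ with $i\in F$. The \emph{mutable quiver} consists of the vertices outside $F$ and the ordinary arrows between them. The following is Muller's argument \cite{M1,M2}.

\begin{lemma}\label{LemMuller}
We have $\cA_F=\cU_F$ in each of the following cases.
\begin{enumerate}
\item[(a)] The mutable quiver has no arrows.
\item[(b)] The mutable quiver has a source or sink $i$ with a neighbour $j$, and the equality holds for $F\cup\{i\}$ and for $F\cup\{j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\theta_i$ with $i\notin F$ lie in $R=\CC[x_j^{\pm1}:j\in F]$ and are unchanged by the allowed mutations. Write $f\in\cU_F$ as $\sum_mf_m\prod_{i\notin F}x_i^{m_i}$ with $f_m\in R$. Fix $m$ and expand $f$ in the cluster obtained by mutating at all $i$ with $m_i<0$. This shows that $f_m\prod_{m_i<0}\theta_i^{m_i}\in R$. Hence the term of index $m$ lies in $\cA_F$.

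(b) One of the monomials $u_\pm$ at $i$ is a unit of $\cA_F$ and the other is divisible by $x_j$. Since $x_ix_i'=\theta_i$, the elements $x_i,x_j$ generate the unit ideal. Therefore
\[
\cU_F\subseteq\cU_{F\cup\{i\}}\cap\cU_{F\cup\{j\}}\subseteq\cA_F[x_i^{-1}]\cap\cA_F[x_j^{-1}]=\cA_F.\qedhere
\]
\end{proof}

\section{Linear algebra at one vertex}\label{SecLocal}

In this section $d\geq1$ is fixed, $H=\CC[t]/(t^d)$, and $V,W,M$ are finite-dimensional vector spaces. For a Laurent series $f$ in $t^{-1}$ we write $f_+$ for its polynomial part, $f_-=f-f_+$, and $\Res f$ for the coefficient of $t^{-1}$. If $\eps\in\End(M)$, $\rho=(t-\eps)^{-1}=\sum_{l\geq0}\eps^lt^{-l-1}$ and $f=\sum f_lt^l\in M[t]$, then
\begin{equation}\label{EqRes}
\Res(\rho f)=\sum_l\eps^lf_l,\qquad(\rho f)_-=\rho\Res(\rho f).
\end{equation}
Thus $\rho f$ is a polynomial if and only if its residue vanishes. The same holds when $\rho$ multiplies a polynomial matrix on the right.

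\subsection{Pairs and realizations}

A \emph{pair} $(\gamma,\mu)$ on $(V,W)$ consists of polynomials $\gamma=\sum\gamma_lt^l\in\Hom(W,V)[t]$ and $\mu=\sum\mu_lt^l\in\Hom(V,W)[t]$ of degree less than $d$. Let $\kappa(y)=1+y-y^2+\cdots$ be the power series with $\kappa(0)=1$ and $\kappa(\kappa-1)=y$. Define
\[
p=t^d\kappa(t^{-2d}\gamma\mu),\qquad q=t^d\kappa(t^{-2d}\mu\gamma),\qquad T=\mu p^{-1}=q^{-1}\mu,\qquad T^*=\gamma q^{-1}=p^{-1}\gamma .
\]
Stars never denote linear duals. Both $p$ and $q$ are $t^d+O(t^{d-2})$. We write $T=\sum_{l\geq0}T_lt^{-l-1}$, and likewise for $T^*$. From $p(p-t^d)=\gamma\mu$ and $q(q-t^d)=\mu\gamma$ we get
\begin{equation}\label{EqId}
\gamma T=T^*\mu=p-t^d,\qquad T\gamma=\mu T^*=q-t^d,\qquad\mu=t^dT+T\gamma T .
\end{equation}
Taking polynomial parts in the last identity expresses $\mu$ by a universal formula in $\gamma$ and $T_0,\dots,T_{d-1}$.

\begin{definition}
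A \emph{realization} of $(\gamma,\mu)$ is a space $M$ with linear maps $\eps\colon M\to M$, $\alpha\colon V\to M$ and $\beta\colon M\to W$ such that, for $\rho=(t-\eps)^{-1}$:
\begin{enumerate}
\item[(R1)] the series
$Y=\begin{pmatrix}t^d\rho+\rho\alpha\gamma\beta\rho&\rho\alpha\gamma\\ \gamma\beta\rho&\gamma\end{pmatrix}$,
with coefficients in $\Hom(M\oplus W,M\oplus V)$, is a polynomial;
\item[(R2)] $\beta\eps^l\alpha=T_l$ for $0\leq l<d$.
\end{enumerate}
We regard $M$ as a $\CC[t]$-module through $\eps$, and we put
\[
g(M)=\dim\ker Y(0)-\dim M=\dim W-\rank Y(0).
\]
\end{definition}

Apply \eqref{EqRes} first to the two off-diagonal entries of $Y$ and then to $\rho(t^d+\alpha\gamma\beta\rho)$. This shows that (R1) is equivalent to
\begin{equation}\label{EqJac}
\sum_l\eps^l\alpha\gamma_l=0,\qquad\sum_l\gamma_l\beta\eps^l=0,\qquad\eps^d+\sum_{l,m\geq0}\eps^l\alpha\gamma_{l+m+1}\beta\eps^m=0 .
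\end{equation}
Direct multiplication gives
\begin{equation}\label{EqY}
Y\big((t-\eps)x,\,-\beta x\big)=(t^dx,0)\qquad(x\in M).
\end{equation}

If $p$ and $q$ are polynomials, we put $\wh V=V[t]/pV[t]$ and $\wh W=W[t]/qW[t]$. Every class has a unique representative of degree less than $d$. Since $p\gamma=\gamma q$ and $q\mu=\mu p$, we obtain maps $\gamma\colon\wh W\to\wh V$ and $\mu\colon\wh V\to\wh W$. Both composites are zero.

\begin{lemma}\label{LemReal}
Let $\gamma$ be given, and let $(M,\eps,\alpha,\beta)$ satisfy \textup{(R1)}. There is a unique $\mu$ for which $M$ is a realization of $(\gamma,\mu)$. For this $\mu$ we have $T=\beta\rho\alpha$, and $p,q$ are polynomials. The formulas
\[
\ha\colon\wh V\to M,\quad v\mapsto\Res(\rho\alpha v),\qquad\qquad\hb\colon M\to\wh W,\quad x\mapsto q\beta\rho x
\]
define $\CC[t]$-linear maps with $\ha\gamma=0$ and $\hb\ha=\mu$.
\end{lemma}

\begin{proof}
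Uniqueness follows from \eqref{EqId}. Put $T^\circ=\beta\rho\alpha$ and $\mu=t^dT^\circ+T^\circ\gamma T^\circ=\beta Y_{11}\alpha$, a polynomial of degree less than $d$. The series $X=t^{-d}\gamma T^\circ=O(t^{-2})$ satisfies $X+X^2=t^{-2d}\gamma\mu$. Since $\kappa(y+y^2)=1+y$, we get $p=t^d+\gamma T^\circ$. Hence $\mu=T^\circ p$, that is, $T=T^\circ$.

Now $p=t^d+Y_{21}\alpha$, $q=t^d+\beta Y_{12}$, $\rho\alpha p=Y_{11}\alpha$, $q\beta\rho=\beta Y_{11}$ and $\rho\alpha\gamma=Y_{12}$ are polynomials. So $\ha,\hb$ are well defined and $\ha\gamma=0$. They are $\CC[t]$-linear by \eqref{EqRes} and by $q\beta\rho(t-\eps)=q\beta$. Finally, $\hb\ha v=q\beta(\rho\alpha v)_-\equiv qTv=\mu v$ modulo $qW[t]$.
\end{proof}

A couple $N=(N_V,N_W)$ of subspaces of $V$ and $W$ is \emph{stable} if $\gamma_lN_W\subseteq N_V$ and $\mu_lN_V\subseteq N_W$ for all $l$. It is then respected by $p^{\pm1}$, $q^{\pm1}$, $T$ and $T^*$. In the presence of a realization $M$ it gives submodules $\wh N_V\subseteq\wh V$ and $\wh N_W\subseteq\wh W$, of dimensions $d\dim N_V$ and $d\dim N_W$, and we define
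\[
\Phi_M(N)=\hb^{-1}(\wh N_W)\big/\ha(\wh N_V).
\]
Since $q\beta\rho x$ has degree less than $d$, we have $\hb x\in\wh N_W$ if and only if $\beta\eps^lx\in N_W$ for all $l\geq0$. Therefore
\begin{equation}\label{EqFibre}
\{L\subseteq M:\ \eps L\subseteq L,\ \alpha N_V\subseteq L,\ \beta L\subseteq N_W\}\ \cong\ \{\CC[t]\text{-submodules of }\Phi_M(N)\}.
\end{equation}

\subsection{The mutated realization}

The next lemma is the source of the exchange polynomial.

\begin{lemma}\label{LemHom}
Let $(\gamma,\mu)$ be a pair for which $p$ and $q$ are polynomials. The homology modules $\Phi=\ker\mu/\im\gamma$ and $\Phi^*=\ker\gamma/\im\mu$ of $\wh V\rightleftarrows\wh W$ are $H$-modules, and
\[
\Phi\oplus H^{\dim W}\cong\Phi^*\oplus H^{\dim V}.
\]
\end{lemma}

\begin{proof}
In $L=V[t]\oplus W[t]$ consider $L_1=\{(v,w):w=Tv\}$ and $L_0=\{(v,w):v=T^*w\}$. Define endomorphisms of $L$ by
\[
J_1(v,w)=\big(pv-\gamma w,\ \mu v-(q-t^d)w\big),\qquad J_0(v,w)=\big(\gamma w-(p-t^d)v,\ qw-\mu v\big).
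\]
By \eqref{EqId} we have $J_iL\subseteq L_i$. It follows that $\ker J_1=L_0$ and $\ker J_0=L_1$. Since $J_0+J_1=t^d$, the map $J_i$ acts as $t^d$ on $L_i$.

The first projection identifies $L_1$ with $\{v\in V[t]:\mu v\in qW[t]\}$ and $J_1L$ with $pV[t]+\gamma W[t]$. Hence $L_1$ is free of rank $\dim V$, and $\Phi\cong L_1/J_1L$. Also $J_1L/t^dL_1=J_1L/J_1L_1\cong K$, where $K=L/(L_0+L_1)$. Together with the symmetric statements, this gives exact sequences
\[
0\to K\to H^{\dim V}\to\Phi\to0,\qquad0\to K\to H^{\dim W}\to\Phi^*\to0 .
\]
Schanuel's lemma finishes the proof.
\end{proof}

Call a realization \emph{presented} if $\wh W\xrightarrow{\gamma}\wh V\xrightarrow{\ha}M\to0$ is exact.

\begin{lemma}\label{LemPres}
Let $M$ be a realization of $(\gamma,\mu)$.
\begin{enumerate}
\item[(a)] If $M$ is presented, then $g(M)\leq\dim W-\dim V$.
\item[(b)] Let $\nu\geq g(M)$ be an integer. There are spaces $V'\supseteq V$ and $W'\supseteq W$ with $\dim W'-\dim V'=\nu$, and extensions $\gamma',\mu',\alpha'$ of $\gamma,\mu,\alpha$, such that $(M,\eps,\alpha',\beta)$ is a presented realization of $(\gamma',\mu')$.
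\end{enumerate}
\end{lemma}

\begin{proof}
Put $V'=M\oplus V$, $\alpha'=(\mathrm{id},\alpha)$ and $p'=t^d+\gamma\beta\rho\alpha'\in\End(V')[t]$. The surjection $V'[t]\to M$, $v'\mapsto\Res(\rho\alpha'v')$, has kernel
\[
\mathcal K=\{(f,v)\in M[t]\oplus V[t]:\rho(f+\alpha v)\in M[t]\}.
\]
The map $(f,v)\mapsto(\rho(f+\alpha v),v)$ is an isomorphism $\mathcal K\to M[t]\oplus V[t]$. It sends
\[
p'(x,0)\mapsto Y(x,0),\qquad(0,\gamma w)\mapsto Y(0,w),\qquad p'(0,v)\mapsto Y(\alpha v,0)+(0,t^dv).
\]
In view of \eqref{EqY}, the module $D=\mathcal K/(p'V'[t]+\gamma W[t])$ is therefore the cokernel of $Y$ modulo $t^d$. Its minimal number of generators is
\[
\dim\coker Y(0)=g(M)+\dim V'-\dim W .
\]

(a) If $M$ is presented, the projection $\mathcal K\to M[t]$, $(f,v)\mapsto f$, has kernel $pV[t]+\gamma W[t]$. Hence $D$ is a quotient of a submodule of $M[t]$, and it is generated by $\dim M$ elements. This gives the inequality.

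(b) Choose a generating family of $D$ with $\nu+\dim V'-\dim W$ members, and represent them by elements of $\mathcal K$ of degree less than $d$. Adjoin these to $\gamma$ as new columns. This defines $W'$ and $\gamma'$. Condition (R1) holds because $\gamma'\beta=\gamma\beta$ and the new columns lie in $\mathcal K$. Lemma \ref{LemReal} provides $\mu'$, which extends $\mu$ by \eqref{EqId}, and the polynomial attached to $(\gamma',\mu')$ is $p'$. By construction $\mathcal K=p'V'[t]+\gamma'W'[t]$.
\end{proof}

The reversed pair $(\mu,\gamma)$ lives on $(W,V)$ and has $q,p,T^*$ in place of $p,q,T$. We mark the maps of its realizations with a star.

\begin{proposition}\label{PropDual}
Let $M$ be a realization of $(\gamma,\mu)$ and let $\nu\geq g(M)$ be an integer. There is a realization $M^*$ of $(\mu,\gamma)$ with the following properties.
\begin{enumerate}
\item[(i)] $g(M^*)\leq-\nu$.
\item[(ii)] $\im\hb^*=\ker\ha$ and $\im\hb=\ker\ha^*$.
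\item[(iii)] For every $r\geq1$ and every stable $N$ in $(V^r,W^r)$, the modules $\Phi_{M^r}(N)$ and $\Phi_{(M^*)^r}(N)$ are $H$-modules, and
\[
[\Phi_{(M^*)^r}(N)]=[\Phi_{M^r}(N)]+(r\nu+\dim N_V-\dim N_W)[H].
\]
\item[(iv)] If $\det q$ is a power of $t$, then $\eps^*$ is nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the primed data of Lemma \ref{LemPres}(b). The couple $(V,W)$ is stable in $(V',W')$, so $\wh V\subseteq\wh V'$ and $\wh W\subseteq\wh W'$. We may identify $M$ with $\wh V'/\gamma'\wh W'$, and then $\hb$ is induced by $\mu'$.

\emph{Construction.} Let $X=\wh W'/\mu'\wh V'$. Let $\eps^*$ be multiplication by $t$, let $\alpha^*\colon W'\to X$ be the obvious map, and put $\beta^*w=\Res(T'^*w)$ for $w\in W'[t]$. This is well defined on $X$ because $T'^*q'$ and $T'^*\mu'$ are polynomials. We have $\beta^*\rho^*w=(T'^*w)_-$, which gives (R2) for $(\mu',\gamma')$. The first equation of \eqref{EqJac} says that $\mu'V'$ vanishes in $X$, which is true. By \eqref{EqId},
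\[
t^dw+\mu'\beta^*\rho^*w=q'w-\mu'(T'^*w)_+ .
\]
The right side is a polynomial, which gives the second equation of \eqref{EqJac}. Its class in $X$ is zero, which gives the third. So $X$ is a presented realization of $(\mu',\gamma')$, and its map $\hb^*$ is induced by $\gamma'$. Put
\[
M^*=(\hb^*)^{-1}(\wh V)=\{x\in X:\beta^*(\eps^*)^lx\in V\text{ for all }l\geq0\}.
\]
This subspace is $\eps^*$-stable, contains $\alpha^*W$, and is sent into $V$ by $\beta^*$. By restriction it is a realization of $(\mu,\gamma)$.

(i) The matrix $Y_{M^*}$ is the restriction of $Y_X$ to $M^*\oplus V$. By \eqref{EqY}, the map $x\mapsto(\eps^*x,\beta^*x)$ sends $X$ into $\ker Y_X(0)$. The image of $x$ lies in $M^*\oplus V$ exactly when $x\in M^*$. Hence $X/M^*$ embeds in $\ker Y_X(0)/\ker Y_{M^*}(0)$, so $g(M^*)\leq g(X)$. By Lemma \ref{LemPres}(a), $g(X)\leq\dim V'-\dim W'=-\nu$.

(ii) For $M^*$ we have $\im\hb^*=\wh V\cap\gamma'\wh W'=\ker\ha$ and $\ker\ha^*=\wh W\cap\mu'\wh V'=\im\hb$.

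(iii) Direct sums of the primed data have the properties in Lemma \ref{LemPres}(b) for $M^r$ and $r\nu$, and they produce $(M^*)^r$. So we may take $r=1$. The couple $N$ is stable in $(V',W')$, and
\[
\Phi_M(N)=\frac{(\mu')^{-1}(\wh N_W)}{\gamma'\wh W'+\wh N_V},\qquad
\Phi_{M^*}(N)=\frac{(\gamma')^{-1}(\wh N_V)}{\mu'\wh V'+\wh N_W}.
\]
These are the two homology modules of the pair induced on $(V'/N_V,W'/N_W)$. Apply Lemma \ref{LemHom}.

(iv) The map $q'-t^d=\beta\rho\alpha'\gamma'$ takes values in $W[t]$. Hence $\det q'$ is $\det q$ times a power of $t$, and it annihilates $\wh W'$.
\end{proof}

\section{Caldero-Chapoton functions under mutation}\label{SecMut}

\subsection{Mutation pairs}

Fix a vertex $k$ and put $d=d_k$. Consider a loop $\eps$ at $k$, finitely many arrows $a\colon i_a\to k$, and finitely many arrows $b\colon k\to j_b$. We assume that the vertices $i_a,j_b$ differ from $k$ and that no $i_a$ equals a $j_b$. Let $a_i$ and $b_i$ be the numbers of these arrows with $i_a=i$ and $j_b=i$. Let $\eps^*,a^*,b^*$ be the reversed arrows. Let $I$ be the set of triples $s=(b,l,a)$ with $0\leq l<d$, and put
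\[
m_s=b\,\eps^la,\qquad m_s^*=a^*(\eps^*)^{d-1-l}b^* .
\]

Let $Q^\circ$ be a quiver on the vertices other than $k$ that contains distinct arrows $\gamma_s\colon j_b\to i_a$ and $\mu_s\colon i_a\to j_b$ for $s\in I$. Form matrices $\gamma$ and $\mu$ with entries
\[
\gamma_{ab}=\sum_l\gamma_{(b,l,a)}t^l,\qquad\mu_{ba}=\sum_l\mu_{(b,l,a)}t^{d-1-l}.
\]
Write $1/\kappa(y)=\sum_{r\geq1}\eta_ry^{r-1}$ and define the potential
\[
G=\sum_{r\geq1}\frac{\eta_r}{r}\Res\Big(t^{d-2dr}\tr\big((\gamma\mu)^r\big)\Big)=\sum_{s\in I}\gamma_s\mu_s+G_{\geq4}.
\]
Only the terms with $2r\leq d+1$ contribute. So $G_{\geq4}$ is a finite rational combination of cycles of length at least four, and it vanishes for $d\leq2$. Since $p^{-1}=\sum_r\eta_rt^{d-2dr}(\gamma\mu)^{r-1}$, and similarly for $q^{-1}$, differentiation gives
\begin{equation}\label{EqG}
\partial_{\gamma_s}G=(T_l)_{ba},\qquad\partial_{\mu_s}G=(T^*_{d-1-l})_{ab}\qquad\text{for }s=(b,l,a).
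\end{equation}

Let $R$ be a potential on $Q^\circ$ that does not involve the $\mu_s$. Let $Q^+$ be obtained from $Q^\circ$ by deleting the $\mu_s$ and adding $k,\eps,a,b$. Let $Q^-$ be obtained from $Q^\circ$ by adding $k,\eps^*,a^*,b^*$. Put
\[
S^+=R+\sum_{s\in I}\gamma_sm_s+\frac{\eps^{d+1}}{d+1},\qquad
S^-=R+G-\sum_{s\in I}\mu_sm_s^*-\frac{(\eps^*)^{d+1}}{d+1},\qquad\Lambda^\pm=\cP(Q^\pm,S^\pm).
\]
The matrices $C=C_{Q^+}$ and $C'=C_{Q^-}$ are related by \eqref{EqMut}.

\begin{definition}
Two Jacobian algebras form a \emph{mutation pair at $k$} if, for some data as above, they are isomorphic to $\Lambda^+$ and $\Lambda^-$ and their quivers have the matrices $C_{Q^+}$ and $C_{Q^-}$.
\end{definition}

Let $\Lambda^\circ$ be the quotient of $\CC\langle\langle Q^\circ\rangle\rangle$ by the closed ideal generated by the derivatives of $R+G$ with respect to all arrows except the $\mu_s$. A representation $M^\circ$ of $\Lambda^\circ$ gives a pair $(\gamma,\mu)$ on $V=\bigoplus_aM_{i_a}$ and $W=\bigoplus_bM_{j_b}$. Every subrepresentation gives a stable couple. A composition series of $M^\circ$ makes the coefficients of $q-t^d$ strictly triangular, so $\det q$ is a power of $t$.

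\begin{lemma}\label{LemDict}
A representation $M$ of $\Lambda^+$ amounts to a representation $M^\circ$ of $\Lambda^\circ$ and a realization $M_k$ of $(\gamma,\mu)$ with $\eps$ nilpotent. The same holds for $\Lambda^-$ with realizations of $(\mu,\gamma)$. In both cases morphisms and subrepresentations of $M$ restrict to $M^\circ$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ have the arrows $a$ and $b$ as components. The derivatives of $S^+$ with respect to $b,a,\eps$ are the equations \eqref{EqJac}. When they hold, Lemma \ref{LemReal} and \eqref{EqG} give a unique action of the $\mu_s$ with $m_s=\partial_{\gamma_s}G$. The other relations of $\Lambda^+$ then become those of $\Lambda^\circ$. By \eqref{EqId}, each $\mu_s$ acts as a fixed combination of non-trivial paths of $Q^+$. Hence $M^\circ$ is nilpotent and depends functorially on $M$.

Now let $\alpha^*$ and $\beta^*$ have components $b^*$ and $a^*$. The derivatives of $S^-$ with respect to $a^*,b^*,\eps^*$ give (R1) for $(\mu,\gamma)$. Those with respect to the $\mu_s$ give (R2), by \eqref{EqG}. The remaining ones are the relations of $\Lambda^\circ$.

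Conversely, suppose that $M^\circ$ and $\eps$ are nilpotent. For every $l\geq0$ the entries of $\beta\eps^l\alpha=T_l$ are combinations of non-trivial paths of $Q^\circ$. So all long paths act as zero on $M$. The same argument applies to $\Lambda^-$.
\end{proof}

The rest of this section uses only this description. It is symmetric in $\Lambda^+$ and $\Lambda^-$, because the form of the relations of $\Lambda^\circ$ will play no role.

\subsection{$g$-vectors}

\begin{lemma}\label{LemG}
Let $M$ and $M^*$ be representations of $\Lambda^+$ and $\Lambda^-$ with the same $M^\circ$.
\begin{enumerate}
\item[(a)] We have $g_k(M)=g(M_k)$ and $g_k(M^*)=g(M_k^*)$.
\item[(b)] Assume that $M_k$ and $M_k^*$ satisfy Proposition \ref{PropDual}(ii). Put $\sigma=\dim\ker\hb$ and $\sigma^*=\dim\ker\hb^*$. Then $g_i(M^*)=g_i(M)+b_i\sigma^*-a_i\sigma$ for $i\neq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
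We use \eqref{EqZ}.

(a) Extend $M_k$ by a vector $e$ with $\eps e=x\in M_k$ and $\beta e=w$. This does not affect $M^\circ$ or (R2). Since $\rho e=t^{-1}(e+\rho x)$, the new column of $Y$ is $(t^{d-1}e,0)+t^{-1}Y(x,w)$. It is a polynomial exactly when $Y(0)(x,w)=0$. Thus $Z_k(M)=\ker Y(0)$. The case of $M^*$ is the same.

(b) We have $a_ib_i=0$, so by symmetry we may assume $a_i=0$. An element $\xi\in Z_i(M^\circ)$ leaves $V,\mu,p,T$ unchanged. It enlarges $W$ by one vector $e_b$ for each arrow $b\colon k\to i$. The polynomials $f_b=\gamma e_b\in V[t]$ have degree less than $d$ and depend linearly on $\xi$.

The space $M_k$ remains a realization exactly when all $\rho\alpha f_b$ are polynomials. Hence $Z_i(M)$ is the space of those $\xi$ for which all $f_b$ lie in $\ker\ha$.

To extend $M^*$ we must also choose vectors $x_b=\alpha^*e_b\in M_k^*$. Condition (R1) is unaffected, since $\mu$ takes values in the old $W$. Condition (R2) says that $\beta^*\rho^*x_b-p^{-1}f_b=O(t^{-d-1})$. Equivalently, the polynomial $p\beta^*\rho^*x_b-f_b$ vanishes, that is, $\hb^*x_b=f_b$. Since $\im\hb^*=\ker\ha$, the space $Z_i(M^*)$ maps onto $Z_i(M)$ with kernel $(\ker\hb^*)^{b_i}$.
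\end{proof}

\subsection{Caldero-Chapoton functions and the $E$-invariant}

\begin{theorem}\label{ThmMut}
Let $(C',\bx')$ be the mutation of $(C,\bx)$ at $k$. For every decorated representation $\cM$ of $\Lambda^+$ there is a decorated representation $\cM^*$ of $\Lambda^-$ such that
\[
\cC_{\Lambda^-}(\cM^*)(\bx')=\cC_{\Lambda^+}(\cM)(\bx)\qquad\text{and}\qquad E_{\Lambda^-}(\cM^*)=E_{\Lambda^+}(\cM).
\]
The same holds with the two sides interchanged.
\end{theorem}

\begin{proof}
By symmetry it is enough to treat one direction. Let $\cM=(M,\delta)$ and $\nu=g_k(\cM)\geq g(M_k)$. Proposition \ref{PropDual} gives a realization $M_k^*$. By part (iv) and Lemma \ref{LemDict}, it forms with $M^\circ$ a representation $M^*$ of $\Lambda^-$. Put $\delta_k^*=-\nu-g(M_k^*)\geq0$, $\delta_i^*=\delta_i$ for $i\neq k$, and $\cM^*=(M^*,\delta^*)$. By Lemma \ref{LemG},
\begin{equation}\label{EqgMut}
g_k(\cM^*)=-\nu,\qquad g_i(\cM^*)=g_i(\cM)+b_i\sigma^*-a_i\sigma\quad(i\neq k).
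\end{equation}

\emph{Step 1: the functions.} For an $H$-module $\Phi$, let $\Gr_l(\Phi)$ be the variety of its submodules of dimension $l$, and put
\[
\Theta(\Phi)=\sum_l\chi(\Gr_l(\Phi))\,u_+^l\,u_-^{\dim\Phi-l}.
\]
The usual torus action shows that $\Theta$ is multiplicative on direct sums, as in \cite[Proposition 3.2]{DWZ2}. We have $\Theta(\CC[t]/(t^m))=\sum_{l=0}^mu_+^lu_-^{m-l}$. Hence $\Theta(\Phi)$ is always symmetric in $u_+$ and $u_-$, and $\Theta(H)=\theta_k$.

The quiver Grassmannians of both $M$ and $M^*$ map to those of $M^\circ$. Euler characteristics can be computed by integrating the Euler characteristics of the fibres. So it suffices to compare the contributions of the two fibres over a fixed subrepresentation $N\subseteq M^\circ$. Let $\be$ be its dimension vector, with $e_k=0$, and put
\begin{gather*}
n_V=\dim N_V=\sum_ia_ie_i,\qquad n_W=\dim N_W=\sum_ib_ie_i,\qquad h=\nu+n_V-n_W,\\
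\Phi=\Phi_{M_k}(N),\quad\Phi^*=\Phi_{M_k^*}(N),\quad r=\dim\ha(\wh N_V),\quad r^*=\dim\ha^*(\wh N_W),\quad
\Pi=\prod_{i\neq k}x_i^{g_i(\cM)+(C\be)_i}.
\end{gather*}
By \eqref{EqFibre}, \eqref{EqMut} and \eqref{EqgMut}, the contributions for $\cM$ and $\cM^*$ are
\[
\Pi\,x_k^{h}\,u_+^{r}\,u_-^{-r-\dim\Phi}\,\Theta(\Phi)
\qquad\text{and}\qquad
\Pi\,(x_k')^{-h}\,u_+^{\sigma^*+dn_V-r^*-\dim\Phi^*}\,u_-^{-\sigma-dn_W+r^*}\,\Theta(\Phi^*).
\]
By Proposition \ref{PropDual}(iii) we have $\Theta(\Phi^*)=\theta_k^h\Theta(\Phi)$, and $(x_k')^{-h}\theta_k^h=x_k^h$. By Proposition \ref{PropDual}(ii),
\[
r+\dim\Phi=\dim\hb^{-1}(\wh N_W)=\sigma+\dim(\wh N_W\cap\ker\ha^*)=\sigma+dn_W-r^* .
\]
Symmetrically, $r^*+\dim\Phi^*=\sigma^*+dn_V-r$. So the two contributions agree.

\emph{Step 2: endomorphisms.} We claim that $\End(M)$ and $\End(M^*)$ have the same image in $\End(M^\circ)$. For $\varphi\in\End(M^\circ)$ let $\Gamma_\varphi\subseteq M^\circ\oplus M^\circ$ be its graph, and put
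\[
\Psi_\varphi=\Phi_{M_k\oplus M_k}(\Gamma_\varphi)=\{(x,y):\hb y=\varphi\hb x\}\big/\{(\ha v,\ha\varphi v):v\in\wh V\}.
\]
In particular $\Psi_0=\coker\ha\oplus\ker\hb$. If $\varphi$ extends to $M$, then $(x,y)\mapsto(x,y+\varphi x)$ gives $\Psi_0\cong\Psi_\varphi$.

Conversely, suppose that $\Psi_\varphi\cong\Psi_0$. The maps $y\mapsto(0,y)$ and $(x,y)\mapsto x$ give a sequence $\ker\hb\to\Psi_\varphi\to\coker\ha$ that is exact in the middle. By counting dimensions it is short exact, and therefore it splits. By \eqref{EqFibre}, the image of a section defines a subrepresentation of $M\oplus M$ lying over $\Gamma_\varphi$. Its first projection is surjective at $k$, since the image contains $\im\ha$ and maps onto $\coker\ha$. It is injective at $k$, since $\ker\hb$ embeds in $\Psi_\varphi$ and meets the section trivially. So this subrepresentation is the graph of an extension of $\varphi$.

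Thus $\varphi$ extends to $M$ if and only if $[\Psi_\varphi]=[\Psi_0]$. The same criterion holds for $M^*$ and the corresponding modules $\Psi^*_\varphi$. By Proposition \ref{PropDual}(iii) for two copies, $[\Psi_\varphi^*]-[\Psi_\varphi]$ does not depend on $\varphi$. The claim follows.

\emph{Step 3: the $E$-invariant.} The kernel of $\End(M)\to\End(M^\circ)$ is $\Hom_H(\coker\ha,\ker\hb)$, and similarly for $M^*$. Proposition \ref{PropDual}(iii) for $N=0$ and $N=(V,W)$ gives
\[
[\ker\hb^*]=[\ker\hb]+\nu[H],\qquad[\coker\ha^*]=[\coker\ha]+(\nu+\dim V-\dim W)[H].
\]
In particular $\sigma^*=\sigma+d\nu$. Put $\omega=\dim\coker\ha$. Since $\dim\Hom_H(H,X)=\dim\Hom_H(X,H)=\dim X$, Step 2 yields
\[
\dim\End(M^*)-\dim\End(M)=\nu\omega+(\nu+\dim V-\dim W)\sigma^* .
\]
By Proposition \ref{PropDual}(ii), $\dim M_k+\dim M_k^*=\sigma^*+d\dim V+\omega$. So by \eqref{EqgMut} the sum $\sum_ig_i(\cM)\dim M_i$ changes by
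\[
\sigma^*\dim W-\sigma\dim V-\nu(\sigma^*+d\dim V+\omega).
\]
Adding the two expressions, $E_{\Lambda^-}(\cM^*)-E_{\Lambda^+}(\cM)=(\sigma^*-\sigma-d\nu)\dim V=0$.
\end{proof}

\section{Non-degenerate potentials}\label{SecND}

\begin{definition}
Fix $\bd$. A class of quivers with potential of the form $(Q(C),S)$ is \emph{closed under mutation} if, for every member and every $k$, there is a second member such that the two Jacobian algebras form a mutation pair at $k$. A potential is \emph{non-degenerate} if it belongs to such a class.
\end{definition}

\subsection{A standard form}

Let $Q=Q(C)$, fix $k$, and use the notation of Section \ref{SecMut} for the arrows of $Q$ at $k$. A \emph{matching} is a subset $I_1\subseteq I$ together with distinct arrows $\gamma_s\colon j_b\to i_a$ of $Q$, one for each $s=(b,l,a)\in I_1$. Put $I_2=I\setminus I_1$.

Let $Q^\flat$ be obtained from $Q$ by deleting $k$ and adding an arrow $z_s\colon i_a\to j_b$ for each $s\in I_2$. Let $Q'$ be obtained from $Q^\flat$ by deleting the $\gamma_s$ and adding $k,\eps^*,a^*,b^*$. If the matching is maximal, then the ordinary arrows of $Q'$ form no $2$-cycles, and $Q'=Q(C')$.

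Let $U=U(\gamma,z)$ be a normalized potential on $Q^\flat$. We display only its dependence on the $\gamma_s$ and the $z_s$. Substituting $m_s$ for $z_s$, or $m_s^*$ for $\gamma_s$, we define potentials on $Q$ and $Q'$ by
\[
S_U=\frac{\eps^{d+1}}{d+1}+\sum_{s\in I_1}\gamma_sm_s+U(\gamma,m),\qquad
S'_U=-\frac{(\eps^*)^{d+1}}{d+1}-\sum_{s\in I_2}z_sm_s^*+U(m^*,z).
\]

\begin{lemma}\label{LemStd}
For every normalized $U$ there is a normalized $\overline U$ such that $\cP(Q,S_U)$ and $\cP(Q',S'_{\overline U})$ form a mutation pair at $k$. If $U$ is generic, so is $\overline U$. If $d\leq2$, then $\overline U=U$.
\end{lemma}

\begin{proof}
Let $Q^\circ$ be $Q^\flat$ with new arrows $\gamma_s$ $(s\in I_2)$ and $\mu_s$ $(s\in I)$. Take $R=U-\sum_{I_2}\gamma_sz_s$.

The substitution $z_s\mapsto z_s+m_s$ takes $S^+$ to a potential $S_U-\sum_{I_2}\gamma_sz_s+\sum_{I_2}f_sz_s$, where the $f_s$ involve no $\gamma_{s'}$ with $s'\in I_2$. The automorphism $\gamma_s\mapsto\gamma_s+f_s$ $(s\in I_2)$ removes the last sum. Hence $\Lambda^+\cong\cP(Q,S_U)$.

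In $S^-$ we set aside the power of $\eps^*$ and treat the $m_s^*$ as independent arrows. An automorphism in these letters that fixes all $m_s^*$ induces an automorphism of $\CC\langle\langle Q^-\rangle\rangle$ fixing $\eps^*,a^*,b^*$. Give weight $1$ to the $\mu_s$ with $s\in I_1$ and to the $\gamma_s,m_s^*$ with $s\in I_2$. Give weight $2$ to every other letter. The homogeneous substitution
\[
\gamma_s\mapsto\gamma_s+m_s^*\quad(s\in I),\qquad\mu_s\mapsto\mu_s+z_s\quad(s\in I_2)
\]
produces $P_0+P_1$, where $P_0=\sum_I\gamma_s\mu_s-\sum_{I_2}z_sm_s^*$ and $P_1$ is the image of $U+G_{\geq4}$. The terms of $P_0$ have weight $3$ and those of $P_1$ have weight at least $4$.

Apply Lemma \ref{LemElim} with $\mathcal Y=\{\gamma_s,\mu_s:s\in I\}\cup\{m_s^*:s\in I_2\}$. No $m_s^*$ is moved. We obtain $P_0+\overline U(m^*,z)$ for a normalized potential $\overline U$ on $Q^\flat$. Discarding $\sum_I\gamma_s\mu_s$ gives $\Lambda^-\cong\cP(Q',S'_{\overline U})$.

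By Lemma \ref{LemElim}(a), each coefficient of $\overline U$ is the corresponding coefficient of $U$ plus a polynomial over $\QQ$ in coefficients of smaller weight. Such a triangular change preserves algebraic independence. If $d\leq2$, then $P_1=U(\gamma+m^*,z)$. In this case it suffices to take $\mathcal Y=\{\gamma_s:s\in I_1\}$, and Lemma \ref{LemElim}(b) gives $\overline U=U$.
\end{proof}

\subsection{Surfaces with orbifold points}

Consider a compact oriented surface with non-empty boundary. It has finitely many marked points, all on the boundary and at least one on each boundary component, and finitely many interior orbifold points of order three. A triangulation $\tau$ cuts it into triangles with three distinct sides and monogons containing one orbifold point. An arc bounding such a monogon is \emph{pending}. We put $d_i=2$ for pending arcs and $d_i=1$ for the others.

The quiver $Q(\tau)$ has the arcs as vertices and a loop at each pending arc. It has an arrow $j\to i$ whenever $i$ follows $j$ clockwise in a triangle. As there are no punctures, the ordinary arrows form no $2$-cycles. The potential $S(\tau)$ is the sum of the cubes of the loops and of the $3$-cycles of the triangles whose three sides are arcs. Put $\Lambda(\tau)=\cP(Q(\tau),S(\tau))$. The generalized cluster algebra of the surface is $\cA(C_{Q(\tau)},\bd)$. Flips of arcs correspond to mutations, see \cite[Section 3]{LM}, and any two triangulations are related by flips \cite[Theorem 4.2]{FST}.

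We add a loop $\eps_i$ and the term $\eps_i^2$ for each non-pending arc. This does not change $\Lambda(\tau)$, and the quiver takes the form $Q(C)$.

\begin{proposition}\label{PropSurf}
The potentials $S(\tau)$ are non-degenerate.
\end{proposition}

\begin{proof}
Let $\tau'$ be the flip of $\tau$ at $k$. Whenever $a$ and $b$ come from the same triangle, match $(b,0,a)$ with the third arrow of that triangle. After rescaling the loops, $S(\tau)=S_U$, where $U$ is the sum of the terms that do not pass through $k$. Each ordinary arrow comes from a single triangle, so $U$ involves no $\gamma_s$ and no $z_s$.

If $k$ is not pending, $I_2$ consists of the $(b,0,a)$ with $a$ and $b$ from different triangles. If $k$ is pending, $I_2$ consists of $(b,1,a)$ when both $a$ and $b$ exist, and is empty otherwise. In each case $Q'$ is the quiver of $\tau'$. The cycles $z_sm_s^*=z_sa^*b^*$ are exactly the $3$-cycles of the new triangles. So $S'_U$ is $S(\tau')$ up to rescaling arrows. Since $d_k\leq2$, Lemma \ref{LemStd} shows that $\Lambda(\tau)$ and $\Lambda(\tau')$ form a mutation pair.
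\end{proof}

\subsection{Generic potentials}

Let $\mathcal G(Q)$ be the group of automorphisms $\psi$ of $\CC\langle\langle Q\rangle\rangle$ such that, for all $i$, every path in $\psi(\eps_i)-\eps_i$ contains an ordinary arrow. This group preserves the set of normalized potentials.

\begin{lemma}\label{LemNormal}
Fix any matching. Every generic potential $S$ on $Q=Q(C)$ has the form $\psi(S_U)$ with $\psi\in\mathcal G(Q)$ and $U$ normalized.
\end{lemma}

\begin{proof}
A cycle containing an ordinary arrow contains at least three. For $r=3,4,\dots$ in turn, write as $\eps^df$ the sum of the terms that have exactly $r$ ordinary arrows and contain $\eps^d$ up to rotation. Then substitute $\eps\mapsto\eps-f$. This cancels $\eps^df$ and otherwise changes only terms with more than $r$ ordinary arrows. In the limit we obtain $\eps^{d+1}/(d+1)+P$, where $P$ is a potential in the $m_s$ and the arrows not incident to $k$. The coefficients of the cycles $c\,m_s$, with $c$ an arrow, have not changed.

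Treat the $m_s$ as independent arrows. For $s\in I_1$, write the sum of the terms of $P$ of the form $c\,m_s$ as $f_sm_s$. By genericity, the linear substitution $\gamma_s\mapsto f_s$ $(s\in I_1)$ is invertible. After applying its inverse we have $f_s=\gamma_s$.

Give weight $1$ to the $m_s$ with $s\in I_1$ and weight $2$ to all other letters. No two of the $m_s$ are composable, so all terms of $P-\sum_{I_1}\gamma_sm_s$ have weight at least $4$. Lemma \ref{LemElim} with $\mathcal Y=\{m_s:s\in I_1\}$ moves only the $\gamma_s$ and brings the potential to the form $S_U$. All the automorphisms used belong to $\mathcal G(Q)$.
\end{proof}

\begin{proposition}\label{PropGen}
Generic potentials are non-degenerate.
\end{proposition}

\begin{proof}
We start with an observation, valid for any matching. Let $U$ be generic. Choose the free coefficients of $\psi\in\mathcal G(Q)$ to be algebraically independent over the countable field generated by the coefficients of $U$. This does give an automorphism, because its linear part is invertible. Then $\psi(S_U)$ is generic. Indeed, each of its coefficients is a polynomial over $\QQ$ in finitely many coefficients of $U$ and $\psi$. An algebraic relation among the coefficients of $\psi(S_U)$ would thus be a polynomial identity, valid for all $U$ and $\psi$. By Lemma \ref{LemNormal} it would hold for a generic potential, which is absurd.

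Now let $S$ be generic on $Q=Q(C)$, fix $k$, and choose a maximal matching and a generic $U$. By Lemma \ref{LemStd}, $\overline U$ is generic. The arrows $z_s$ form a matching of $Q'=Q(C')$ at $k$, with the same quiver $Q^\flat$. Multiply $\eps^*$ by a $(d+1)$-th root of $-1$, and the $z_s$ by suitable roots of unity. This turns $S'_{\overline U}$ into the standard form $S_{U'}$ for that matching. The coefficients of $U'$ are those of $\overline U$ times roots of unity, so $U'$ is generic. Applying the observation on both sides, we find generic potentials $S_1$ on $Q$ and $S_1'$ on $Q'$ whose Jacobian algebras form a mutation pair at $k$.

The free coefficients of $S_1$ and those of $S$ are two algebraically independent families with the same countable index set. Each extends to a transcendence basis of $\CC$ by adding continuum many elements. Hence some field automorphism $\iota$ of $\CC$ takes $S_1$ to $S$. Apply $\iota$ to the coefficients of $S_1'$, of $R$, and of the isomorphisms with $\Lambda^\pm$. Since $G$ has rational coefficients, $\cP(Q,S)$ and $\cP(Q',\iota(S_1'))$ form a mutation pair at $k$. The potential $\iota(S_1')$ is generic, so the class of generic potentials is closed under mutation.
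\end{proof}

\section{The Caldero-Chapoton algebra and the generalized cluster algebra}\label{SecMain}

We can now state and prove the general form of our result.

\begin{theorem}\label{ThmMain}
Let $S$ be a non-degenerate potential on $Q(C)$ and let $\Lambda=\cP(Q(C),S)$. Every cluster monomial is the Caldero-Chapoton function of an $E$-rigid decorated representation of $\Lambda$, and
\[
\cA(C,\bd)\subseteq\cA_\Lambda\subseteq\cU(C,\bd).
\]
\end{theorem}

\begin{proof}
Let $(\widetilde C,\widetilde\bx)$ be a seed obtained from $(C,\bx)$ by a sequence of mutations. Non-degeneracy gives a corresponding chain of mutation pairs, from $\Lambda$ to a Jacobian algebra $\widetilde\Lambda$ on $Q(\widetilde C)$. By Theorem \ref{ThmMut}, the Caldero-Chapoton functions of $\Lambda$ in $\bx$ and those of $\widetilde\Lambda$ in $\widetilde\bx$ form the same set. The same is true for the functions of $E$-rigid decorated representations.

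In particular, every $\cC_\Lambda(\cM)$ is a Laurent polynomial in $\widetilde\bx$. This gives the second inclusion. The cluster monomial $\widetilde\bx^{\delta}$ is the function of the $E$-rigid decorated representation $(0,\delta)$ of $\widetilde\Lambda$. This gives the first assertion and the first inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Parts (a) and (b) follow from Proposition \ref{PropGen} and Theorem \ref{ThmMain}. For (c) we may start from an acyclic seed. An acyclic quiver with at least one arrow has a source with a neighbour, and its subquivers are acyclic. By Lemma \ref{LemMuller} and induction on the number of mutable vertices, $\cA_F=\cU_F$ for every $F$. Take $F=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Proposition \ref{PropSurf} and Theorem \ref{ThmMain}, it remains to prove $\cA=\cU$. We adapt the cutting argument of \cite{M1}. Call a possibly disconnected surface \emph{good} if each component has at least two marked points or has no arcs. We show that $\cA_F=\cU_F$ whenever the mutable quiver, with its degrees, comes from a triangulation of a good surface. We argue by induction on the number of arcs.

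We are free to change the triangulation, since the two algebras do not change under mutations outside $F$. Adding an arc to $F$ corresponds to cutting along it. Cutting preserves goodness if the arc has distinct endpoints, is non-separating, or is pending.

If the quiver has no arrows, Lemma \ref{LemMuller}(a) applies. Otherwise take a component whose quiver has an ordinary arrow. In it we construct a quadrilateral without orbifold points, in which two opposite sides are distinct boundary segments and a third side is an arc $j$.
\begin{itemize}
\item[Case 1.] There are at least two boundary components. Join a segment of one to a segment of another by a band. Let $j$ be one of the other two sides of the band. It has distinct endpoints.
\item[Case 2.] There is one boundary component, and there is an orbifold point or the genus is positive. Let $j$ be a pending or non-separating arc with both ends at a marked point $P$. Take the two boundary segments at $P$ as the opposite sides. The fourth side runs along the first segment, then along $j$, then along the second segment. It is contractible only for a digon with one orbifold point, whose quiver has no ordinary arrow. So it is an arc or a boundary segment.
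\item[Case 3.] The component is a polygon without orbifold points. It has at least five vertices. Take four consecutive vertices, and let $j$ join the first to the last.
\end{itemize}
Let $i$ be the diagonal that joins the initial points of the two boundary segments, for the orientation of the boundary. These two points are distinct. Complete the quadrilateral and $i$ to a triangulation. In its mutable quiver, $i$ is a source or a sink, and $j$ is a neighbour of $i$. Cutting along $i$ or along $j$ gives a good surface with fewer arcs. Lemma \ref{LemMuller}(b) completes the induction.
\end{proof}

\section{Example}\label{SecEx}

We illustrate Theorem \ref{ThmA} with a cubic exchange polynomial. Take the quiver $1\to2$ and $\bd=(1,3)$. The exchange relations of the initial seed are
\[
x_1x_1'=1+x_2,\qquad x_2x_2'=1+x_1+x_1^2+x_1^3 .
\]
A representation of $\Lambda$ is a linear map from a vector space to a module over $H=\CC[t]/(t^3)$. For a subspace $L\subseteq H$, let $M(L)$ be the inclusion $L\to H$. Its $g$-vector is $(3-\dim L,-1)$. Summing over the four submodules $t^lH$ gives
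\[
\cC_\Lambda(M(L))=\frac{1}{x_1^{\dim L}x_2}\sum_{l=0}^3x_1^{\,l}\,(1+x_2)^{\dim(L\cap t^lH)} .
\]
Put $y=\cC_\Lambda(S_1)=(1+x_2)/x_1$. For $L=0$, $\langle1\rangle$, $\langle1,t\rangle$ and $H$ we obtain
\begin{align*}
X_0&=\frac{x_1^3+x_1^2+x_1+1}{x_2},&X_1&=\frac{x_1^2+x_1+1+y}{x_2},\\
X_2&=\frac{x_1+1+y+y^2}{x_2},&X_3&=\frac{1+y+y^2+y^3}{x_2}.
\end{align*}
These are cluster variables. Indeed, $X_0=x_2'$ and $y=x_1'$, and the next exchange relations are
\[
x_1X_1=1+X_0,\qquad x_2X_3=1+y+y^2+y^3,\qquad yX_2=1+X_3 .
\]
The representations $M(\langle t\rangle)$ and $M(\langle t^2\rangle)$ have $E$-invariants $1$ and $2$. Their functions are
\[
\cC_\Lambda(M(\langle t\rangle))=X_1+1,\qquad\cC_\Lambda(M(\langle t^2\rangle))=X_1+x_1+1 .
\]
They lie in the generalized cluster algebra, as Theorem \ref{ThmA}(c) predicts.

\end{document}
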